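# Profinite Poincaré duality for 3-manifolds with boundary, by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkes proved that the group pair of a compact aspherical 3-manifold with incompressible boundary is good, and that its profinite completion is a Poincaré duality pair of dimension 3 at every prime. His proof first establishes full separability of the boundary subgroups. We show that this step is unnecessary: one Mayer–Vietoris sequence in the double supplies what is needed, and the theorem can then be read off from the cellular chain complex. A separate short argument identifies the closures of the boundary subgroups with their profinite completions.

## 1. Introduction

### Statement

Let $M$ be a compact connected aspherical 3-manifold, not necessarily orientable. Assume that its boundary components are incompressible, that is, $\pi_1$-injective and not spheres. They are then aspherical, since $\pi_1M$ is torsion-free.

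Let $\Gamma=\pi_1M$, and let $\Sigma=\{S_1,\dots,S_r\}$ be the family of boundary subgroups. The *profinite completion* of $(\Gamma,\Sigma)$ is the pair $(G,\mathcal S)$, where $G=\widehat\Gamma$ and $\mathcal S$ consists of the closures $\overline{S_i}\le G$.

We use the definitions of [Wk1]. For a prime $p$, put $\Lambda=\mathbb Z_p[[G]]$ and
$$\Delta_\Gamma=\ker\Big(\bigoplus_i\mathbb Z[\Gamma/S_i]\to\mathbb Z\Big),\qquad \Delta_G=\ker\Big(\bigoplus_i\mathbb Z_p[[G/\overline{S_i}]]\to\mathbb Z_p\Big).$$
For a $\Lambda$-module $A$, relative cohomology is
$$H^k(\Gamma,\Sigma;A)=\operatorname{Ext}^{k-1}_{\mathbb Z\Gamma}(\Delta_\Gamma,A),\qquad H^k(G,\mathcal S;A)=\operatorname{Ext}^{k-1}_{\Lambda}(\Delta_G,A),$$
where the second Ext is the continuous one.

The pair $(\Gamma,\Sigma)$ is *good* if the natural map $H^*(G,\mathcal S;A)\to H^*(\Gamma,\Sigma;A)$ is an isomorphism for every finite module $A$. It suffices to check this for $p$-primary $A$, for each $p$.

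The pair $(G,\mathcal S)$ is a *$PD^3$ pair at $p$* if:

- $\Delta_G$ has a resolution by finitely generated projective $\Lambda$-modules;
- $H^k(G,\mathcal S;A)=0$ for $k>3$ and all discrete $\Lambda$-modules $A$;
- $H^k(G,\mathcal S;\Lambda)$ is zero for $k\ne3$ and is isomorphic to $\mathbb Z_p$ for $k=3$.

We allow $r=0$, in which case these notions are read for absolute cohomology.

**Theorem A** (Wilkes [Wk1, Theorem 6.21]). *The pair $(\Gamma,\Sigma)$ is good, and $(G,\mathcal S)$ is a $PD^3$ pair at every prime $p$.*

The abstract of [Wk1] phrases this relative to the profinite completions of the boundary groups. We therefore also prove that the two formulations agree.

**Theorem B** (contained in [Wk1, Corollary 6.20]). *Each natural map $\widehat{S_i}\to\overline{S_i}$ is an isomorphism.*

### The known proof

Wilkes's proof of Theorem A has three parts.

1. It quotes the goodness of 3-manifold groups, which follows from work of Agol, Wise, Wilton–Zalesskii and Cavendish (see [AFW]).
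2. It proves that the boundary subgroups are fully separable [Wk1, 6.17–6.20]. This uses separability of embedded surfaces [PW1], efficiency of the JSJ decomposition [WZ], subgroup separability of the geometric pieces, and a theorem on maps of graphs of groups. The five lemma then gives goodness of the pair.
3. It passes from goodness to duality [Wk1, 6.2–6.10, 6.15], using Pontryagin duality, a relative Shapiro lemma and limits over subgroup pairs.

I know of no other proof. The later accounts I know either quote the theorem [Wk2] or again derive relative goodness from full profinite topology on the peripheral subgroups (see [HN, §2], following Xu).

### What is new

The theorems are Wilkes's. The contribution here is the proof.

- **Part 2 is removed from the proof of Theorem A.** The completed homology of the closed double vanishes in positive degrees, and Mayer–Vietoris forces the required vanishing on $\partial M$ (§4). This is the main point.
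- **Part 3 becomes one computation.** A single chain complex gives goodness, finiteness and duality together (§5).
- **Goodness is not quoted.** The required vanishing for closed manifolds is proved in §3.
- **Theorem B is independent of Theorem A and has a short proof** (§6). We cap off the boundary so that it misses the JSJ tori. Neither [PW1] nor the theorem on maps of graphs of groups is needed.

No result of [Wk1] is used.

Several ingredients are familiar. Lemma 1 is a homological form of Serre's criterion for goodness [Se, I.2.6]. The cutting argument in §3 follows the idea of [GJZ, WZ]. Completed resolutions are used in [KZ, Wk1]. Doubles are used to prove separability in [LN, Wk1], whereas here the double is used to avoid it.

### Results quoted for Theorem A

We use standard 3-manifold topology, including geometrization. In particular, orientable aspherical 3-manifolds are irreducible. A *graph manifold* is one cut into Seifert pieces by a possibly empty family of disjoint incompressible tori. A subgroup is *separable* if it is an intersection of finite-index subgroups. We need two further theorems.

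**(VF)** *A closed orientable aspherical 3-manifold that is not a graph manifold has a finite cover that fibres over the circle.* This is due to Agol, Wise and Przytycki–Wise [A1, A2, Wi, PW2]; see [FK, §1].

**(H)** *Abelian subgroups of the fundamental group of a Haken 3-manifold are separable* (Hamilton [Ha]). We use this only for closed graph manifolds.

Thus the proof, like Wilkes's, depends on the work of Agol and Wise. For Theorem A that work enters only through (VF).

## 2. Completed homology

Fix a prime $p$. Let $(X,Y)$ be a finite CW pair with a map $X\to M$. Let $(\widetilde X,\widetilde Y)$ be the pullback of the universal cover of $M$. For a finite-index normal subgroup $K\trianglelefteq\Gamma$, put $X_K=K\backslash\widetilde X$. We use ordinary homology with local coefficients in $\Lambda$:
$$H_k(X,Y;\Lambda)=H_k\big(\Lambda\otimes_{\mathbb Z\Gamma}C_*(\widetilde X,\widetilde Y)\big)=\varprojlim_{K,n}H_k(X_K,Y_K;\mathbb Z/p^n).\tag{1}$$
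The second equality holds because the chain modules are finitely generated and free, and inverse limits of finite groups are exact.

Two facts follow from (1).

- If $X$ is connected and $\pi_1X$ has image $H\le\Gamma$, then $H_0(X;\Lambda)=\mathbb Z_p[[G/\overline H]]$.
- The groups $H_k(M;\Lambda)$ are unchanged when $M$ is replaced by a finite cover, with its own ring $\Lambda$, since the two towers of covers have a common cofinal part.

Call $H\le\Gamma$ *full* if every finite-index subgroup of $H$ contains $H\cap L$ for some finite-index subgroup $L\le\Gamma$. One may take $L$ normal. Equivalently, $\widehat H\to\widehat\Gamma$ is injective. Fullness is transitive, and retracts are full. A subgroup is also full if all its finite-index subgroups are separable in $\Gamma$.

**Lemma 1.** *Let $X$ be connected, let $X\to M$ be $\pi_1$-injective, and put $H=\pi_1X\le\Gamma$.*

*(i) If $H$ is full, then $H_1(X;\Lambda)=0$.*

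*(ii) Suppose that $X$ is a compact $d$-manifold, either orientable or equal to $M$. If $H$ contains an infinite cyclic subgroup $Z$ that is full in $\Gamma$, then $H_d(X,\partial X;\Lambda)=0$.*

*Proof.* Given $K$ and $n$, it suffices to find a finite-index normal subgroup $L$ of $\Gamma$, contained in $K$, such that $X_L\to X_K$ induces zero on the relevant homology group mod $p^n$. By normality, this map is, on each component of $X_L$, a copy of the covering corresponding to $H\cap L\le H\cap K$.

(i) The kernel of $H\cap K\to H_1(H\cap K;\mathbb Z/p^n)$ has finite index in $H$. By fullness, choose $L$ so that $H\cap L$ lies in this kernel.

(ii) We may assume that $K$ is small enough for $X_K$ to be orientable. Choose $L$ with $Z\cap L\le(Z\cap K)^{p^n}$. The group $(H\cap K)/(H\cap L)$ contains $(Z\cap K)/(Z\cap L)$, so its order is divisible by $p^n$. Each component of $X_L$ therefore maps with degree divisible by $p^n$, and its fundamental class maps to zero. ∎

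Our aim in the next two sections is to prove
$$H_k(M;\Lambda)=0\quad\text{and}\quad H_k(\partial M;\Lambda)=0\qquad\text{for all }k>0.\tag{$*$}$$

## 3. Closed manifolds

**Proposition 2.** *If $M$ is closed, then $(*)$ holds.*

*Proof.* Lemma 1(i) gives $H_1(M;\Lambda)=0$, so only degrees 2 and 3 remain.

Let $X$ be a compact 3-manifold mapping to $M$, and let $X|F$ be the result of cutting it along a two-sided properly embedded surface $F$. Excision gives $H_2(X,X|F;\Lambda)\cong H_1(F;\Lambda)$, and hence an exact sequence
$$H_2(X|F;\Lambda)\to H_2(X;\Lambda)\to H_1(F;\Lambda).\tag{2}$$

By (VF), after passing to a finite cover, $M$ is orientable and falls into one of the two cases below. If $M$ is itself Seifert fibred, we pass to a circle bundle over an orientable surface of positive genus; a vertical torus then puts it in the second case.

*Case 1: $M$ fibres over the circle with connected fibre $F$.* Here $\Gamma=\Phi\rtimes\mathbb Z$, where $\Phi=\pi_1F$. Every finite-index subgroup of $\Phi$ contains a characteristic finite-index subgroup $U$, and $(U\rtimes\mathbb Z)\cap\Phi=U$. So $\Phi$ is full. Since $F$ has positive genus, $\Phi$ retracts onto an infinite cyclic subgroup, which is therefore full in $\Gamma$.

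Lemma 1 gives
$$H_1(F;\Lambda)=H_2(F;\Lambda)=H_3(M;\Lambda)=0.$$
As $M|F=F\times[0,1]$, sequence (2) gives $H_2(M;\Lambda)=0$.

*Case 2: a non-empty union $T$ of disjoint incompressible tori cuts $M$ into Seifert pieces.* Cut the base orbifolds along arcs into discs with at most one cone point each. The vertical annuli over these arcs cut $M|T$ into solid tori. These annuli are $\pi_1$-injective in $M$, because their cores are homotopic to essential curves on $T$.

By (H), every abelian subgroup of $\Gamma$ is full. Lemma 1 shows that $H_3(M;\Lambda)=0$, and that $H_1(-;\Lambda)$ vanishes on all the tori and annuli. A solid torus has $H_2(-;\Lambda)=0$, being homotopy equivalent to a circle. Applying (2) twice gives first $H_2(M|T;\Lambda)=0$ and then $H_2(M;\Lambda)=0$. ∎

## 4. Doubling

**Proposition 3.** *If $\partial M\neq\emptyset$, then $(*)$ holds.*

*Proof.* Let $D=M\cup_{\partial M}M'$ be the double. It is closed. It is aspherical, being a union of aspherical spaces along aspherical $\pi_1$-injective subspaces. Put $\Lambda_D=\mathbb Z_p[[\widehat{\pi_1D}]]$. By Proposition 2,
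$$H_k(D;\Lambda_D)=0\qquad(k>0).$$

The inclusion $M\to D$ and the folding map $D\to M$ induce ring maps $\Lambda\to\Lambda_D\to\Lambda$ whose composite is the identity. Hence both of the following composites are the identity:
$$H_k(M;\Lambda)\to H_k(D;\Lambda_D)\to H_k(M;\Lambda),\tag{3}$$
$$H_k(\partial M;\Lambda)\to H_k(\partial M;\Lambda_D)\to H_k(\partial M;\Lambda).\tag{4}$$
By (3), $H_k(M;\Lambda)=0$ for $k>0$.

Both $M$ and $M'$ are retracts of $D$, so their groups are full in $\pi_1D$. Consider the Mayer–Vietoris sequence
$$H_2(D;\Lambda_D)\to H_1(\partial M;\Lambda_D)\to H_1(M;\Lambda_D)\oplus H_1(M';\Lambda_D).$$
The left term is zero. The right term is zero by Lemma 1(i), applied in $D$. So the middle term is zero, and (4) gives $H_1(\partial M;\Lambda)=0$.

Finally, $\chi(M)=\tfrac12\chi(\partial M)\le0$, so $b_1(M)>0$ and $\Gamma$ retracts onto an infinite cyclic subgroup. Lemma 1(ii) gives $H_3(M,\partial M;\Lambda)=0$. The exact sequence
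$$H_3(M,\partial M;\Lambda)\to H_2(\partial M;\Lambda)\to H_2(M;\Lambda)$$
now gives $H_2(\partial M;\Lambda)=0$. ∎

## 5. Proof of Theorem A

Suppose first that $\partial M\ne\emptyset$. Triangulate $M$ and let $C=C_*(\widetilde M,\partial\widetilde M)$. This is a complex of finitely generated free $\mathbb Z\Gamma$-modules in degrees $0,\dots,3$.

**The resolution.** The space $\widetilde M$ and the components of $\partial\widetilde M$ are contractible. By the exact sequence of the pair, the homology of $C$ is $\Delta_\Gamma$, concentrated in degree 1. By the same sequence and $(*)$, the homology of $\Lambda\otimes_{\mathbb Z\Gamma}C$ is also concentrated in degree 1, where it equals
$$\ker\big(H_0(\partial M;\Lambda)\to H_0(M;\Lambda)\big)=\Delta_G.$$
By naturality, $C\to\Lambda\otimes C$ induces the natural map $\Delta_\Gamma\to\Delta_G$.

The differential $C_1\to C_0$ is onto, so it splits. Thus $C$ is the direct sum of a contractible complex and
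$$P=\big(0\to C_3\to C_2\to\ker(C_1\to C_0)\big).$$
Consequently $P$ and $\Lambda\otimes P$ are resolutions of $\Delta_\Gamma$ and $\Delta_G$, of length at most 2, by finitely generated projective modules. This proves the first two conditions in the definition of a $PD^3$ pair.

**Goodness.** For any compact or discrete $\Lambda$-module $A$, restriction along $P\to\Lambda\otimes P$ is an isomorphism of complexes
$$\operatorname{Hom}_\Lambda(\Lambda\otimes P,A)\cong\operatorname{Hom}_{\mathbb Z\Gamma}(P,A).$$
Continuity on the left is automatic, since the modules are finitely generated projective. Hence the natural map is an isomorphism
$$H^k(G,\mathcal S;A)\xrightarrow{\ \cong\ }H^k(\Gamma,\Sigma;A)=H^k(M,\partial M;A).\tag{5}$$
Taking $A$ finite and letting $p$ vary proves that $(\Gamma,\Sigma)$ is good.

**Duality.** Take $A=\Lambda$ in (5). Let $w\colon G\to\{\pm1\}$ extend the orientation character of $M$. Poincaré–Lefschetz duality with local coefficients gives
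$$H^k(M,\partial M;\Lambda)\cong H_{3-k}(M;\Lambda^w),$$
where $\Lambda^w$ is $\Lambda$ with the right action $a\cdot\gamma=w(\gamma)\gamma^{-1}a$. The anti-involution $g\mapsto w(g)g^{-1}$ of $\Lambda$ identifies $\Lambda^w$ with the usual right module $\Lambda$. By $(*)$,
$$H^k(G,\mathcal S;\Lambda)\cong H_{3-k}(M;\Lambda)=\begin{cases}\mathbb Z_p&k=3,\\0&k\ne3.\end{cases}$$
So $(G,\mathcal S)$ is a $PD^3$ pair at $p$. The anti-involution turns right multiplication by $g$ into left multiplication by $w(g)g^{-1}$, so the orientation character of the pair is $w$.

If $M$ is closed, take $P=C_*(\widetilde M)$ instead. It resolves $\mathbb Z$, and $\Lambda\otimes P$ resolves $\mathbb Z_p$ by $(*)$. The goodness and duality arguments apply verbatim with absolute cohomology. ∎

## 6. Proof of Theorem B

We must show that each $S_i$ is full in $\Gamma$. This section alone uses the following three results. The first is classical topology, and the other two are also used by Wilkes.

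**(a)** *For each $g\ge1$ there is a compact orientable irreducible 3-manifold $W_g$, with connected incompressible boundary of genus $g$, in which every properly embedded incompressible annulus is boundary-parallel.* Take the exterior of an excellent $g$-string tangle in a ball (Myers [My, Theorem 1.1]).

**(b)** *In the fundamental group of a compact Seifert manifold or a finite-volume hyperbolic 3-manifold, every finitely generated subgroup is separable* ([Sc, A2, Wi]; see [AFW]).

**(c)** *The groups of the JSJ pieces of a closed orientable irreducible 3-manifold are full in its fundamental group* [WZ, Theorem A].

If $\Gamma'\le\Gamma$ has finite index and $S_i\cap\Gamma'$ is full in $\Gamma'$, then $S_i$ is full in $\Gamma$. So we may assume that $M$ is orientable. Cap each boundary component with the appropriate $W_g$. The resulting manifold $N$ is closed, orientable and irreducible. The surface $\partial M$ is incompressible in $N$, and $\Gamma\le\pi_1N$.

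Isotope the union $T$ of the JSJ tori of $N$ to meet $\partial M$ transversely in as few curves as possible. By the usual innermost-disc argument, these curves are essential in both surfaces. If there were any, some cap would meet $T$ in incompressible annuli. These are boundary-parallel by (a), and pushing an outermost one across $\partial M$ would reduce the number of curves. So $T\cap\partial M=\emptyset$.

Thus $S_i$ lies, up to conjugacy, in the group of a single JSJ piece. That piece is Seifert or hyperbolic, so $S_i$ is full in its group by (b). By (c), $S_i$ is full in $\pi_1N$. It is therefore full in the intermediate subgroup $\Gamma$. ∎

Together, Theorems A and B show that $\widehat{\pi_1M}$ is a profinite Poincaré duality group of dimension 3 at every prime, relative to the profinite completions of the fundamental groups of the boundary components.

## References

[A1] I. Agol, *Criteria for virtual fibering*, J. Topol. 1 (2008), 269–284.

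[A2] I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013), 1045–1087.

[AFW] M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups*, European Mathematical Society, 2015.

[FK] S. Friedl and T. Kitayama, *The virtual fibering theorem for 3-manifolds*, Enseign. Math. 60 (2014), 79–107.

[GJZ] F. Grunewald, A. Jaikin-Zapirain and P. Zalesskii, *Cohomological goodness and the profinite completion of Bianchi groups*, Duke Math. J. 144 (2008), 53–72.

[Ha] E. Hamilton, *Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic n-orbifolds*, Proc. London Math. Soc. 83 (2001), 626–646.

[HN] S. Hughes and A. Ng, *Cobordism, spin structures, and profinite completions*, arXiv:2601.05706.

[KZ] D. Kochloukova and P. Zalesskii, *Profinite and pro-p completions of Poincaré duality groups of dimension 3*, Trans. Amer. Math. Soc. 360 (2008), 1927–1949.

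[LN] D. Long and G. Niblo, *Subgroup separability and 3-manifold groups*, Math. Z. 207 (1991), 209–215.

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993), 115–127.

[PW1] P. Przytycki and D. Wise, *Separability of embedded surfaces in 3-manifolds*, Compos. Math. 150 (2014), 1623–1630.

[PW2] P. Przytycki and D. Wise, *Mixed 3-manifolds are virtually special*, J. Amer. Math. Soc. 31 (2018), 319–347.

[Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978), 555–565; correction, 32 (1985), 217–220.

[Se] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[Wi] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, Princeton University Press, 2021.

[Wk1] G. Wilkes, *Relative cohomology theory for profinite groups*, J. Pure Appl. Algebra 223 (2019), 1617–1688. Numbering as in arXiv:1710.00730.

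[Wk2] G. Wilkes, *Profinite completions, cohomology and JSJ decompositions of compact 3-manifolds*, arXiv:1802.09282.

[WZ] H. Wilton and P. Zalesskii, *Profinite properties of graph manifolds*, Geom. Dedicata 147 (2010), 29–45.
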